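\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Exc{Exc}
\DeclareMathOperator\exc{exc}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator*\colim{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Zcal}{\mathcal{Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title{On the excursion algebra of a split $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fargues and Scholze identified the algebra of excursion operators with the ring of functions on the stack of L-parameters over $\Z_\ell$, assuming that the fundamental group of the dual group has no $\ell$-torsion. We determine, for every split group, exactly when this identification holds: it fails if and only if there is such torsion and $\ell$ divides $q-1$. We construct the missing functions. We also show that the excursion algebra can have $\ell$-torsion, but never depends on the discretization of the Weil group used to define it.
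\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a non-archimedean local field $F$ whose residue field has $q$ elements and characteristic $p$, and let $\ell\neq p$ be a prime. The local Langlands program with $\Z_\ell$-coefficients attaches two commutative rings to $G$. The first is the spectral Bernstein center, the ring of functions on the stack of L-parameters constructed by Dat--Helm--Kurinczuk--Moss \cite{DHKM}, Zhu \cite{Zhu} and Fargues--Scholze \cite{FS}. The second is the algebra of excursion operators, which goes back to V.~Lafforgue \cite{Laf}. It is given by generators and relations, and it is the ring that Hecke operators directly make act on smooth representations.

There is a comparison map from the second ring to the first. It is a universal homeomorphism on spectra and an isomorphism after inverting $\ell$. Fargues and Scholze prove that it is an isomorphism if the fundamental group of the dual group has no $\ell$-torsion. This excludes, for example, the divisors of $n$ for $G=\SL_n$ and the prime $2$ for $G={\rm Sp}_{2n}$. To our knowledge it has been open whether their hypothesis is needed for the isomorphism. In this paper we settle the question for all split groups.

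To state the results, let $\check G$ be the dual group of $G$ over $\Z_\ell$. Fix an open subgroup $P$ of the wild inertia group that is normal in the Weil group $W_F$. Let $W\subset W_F/P$ be a \emph{discretization}, that is, the dense subgroup generated by wild inertia, a Frobenius element and a generator of tame inertia. We put
\[X_{\check G}=\Hom(W,\check G),\qquad \Zcal_{\check G}=\Ocal(X_{\check G})^{\check G},\]
and
\[\Exc(W,\check G)=\colim_{L\to W}\ \Ocal(\Hom(L,\check G))^{\check G},\]
where $L$ runs over the finitely generated free groups with a homomorphism to $W$. Restriction of functions defines the comparison map
\[\exc:\Exc(W,\check G)\longrightarrow \Zcal_{\check G}.\]
We write $\Pi$ for the $\ell$-primary torsion subgroup of $\pi_1(\check G)$.

\begin{theo}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\exc$ is an isomorphism.
\item[(b)] The map $\exc$ is surjective.
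\item[(c)] Either $\Pi=0$, or $\ell$ does not divide $q-1$.
\end{enumerate}
\end{theo}

Thus the hypothesis of \cite{FS} is necessary when $q\equiv 1\bmod\ell$, in particular for $\ell=2$, and superfluous otherwise.

The failure comes from the obstruction to lifting a parameter along a central isogeny. Every $\chi\in\Hom(\Pi,\Q/\Z)$ with $(q-1)\chi=0$ turns this obstruction into a unit $\zeta_\chi\in\Zcal_{\check G}$. If (c) fails, one of these units is not an excursion operator, as we detect on infinitesimal deformations of the trivial parameter. On the other hand, the vanishing and base change statements that accompany the theorem of Fargues and Scholze need no hypothesis.

\begin{theo}\label{second}
Let $\ell\neq p$ be arbitrary.
\begin{enumerate}
\item[(i)] We have $H^i(\check G,\Ocal(X_{\check G}))=0$ for $i>0$, and the formation of $\Zcal_{\check G}$ commutes with every base change.
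\item[(ii)] If $(q-1)\Pi=0$, the functions $\zeta_\chi$ generate $\Zcal_{\check G}$ as an $\Exc(W,\check G)$-module.
\end{enumerate}
\end{theo}

Corollary \ref{generators} gives generators without the assumption in (ii). For $G=\SL_2$ and $\ell=2$ the image of $\exc$ has index exactly $2$.

Finally, Fargues and Scholze show that the $\ell$-torsion free quotient of $\Exc(W,\check G)$ is independent of $W$. They leave open whether it is necessary to pass to this quotient \cite[\S VIII.3]{FS}. It is not, even though the torsion can be non-zero.

\begin{theo}\label{third}
\begin{enumerate}
\item[(i)] The ring $\Exc(W,\check G)$ represents the continuous pseudocharacters of $W_F/P$. In particular it is independent of $W$.
\item[(ii)] If $\ell$ divides $q-1$ and $\check G=(\SL_\ell\times\SL_\ell)/\mu_\ell$, with $\mu_\ell$ embedded diagonally, then $\exc$ is not injective and $\Exc(W,\check G)$ has non-zero $\ell$-torsion.
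\end{enumerate}
\end{theo}

Theorem \ref{second} and the implication (c)$\Rightarrow$(a) are deduced from the theorem of Fargues and Scholze, applied to a cover of $\check G$. We do not treat non-split groups.

\section{Parameters and central isogenies}

\subsection{Basic properties}
Let $K$ be the image of wild inertia in $W_F/P$, a finite $p$-group. By the Schur--Zassenhaus theorem it has a complement in the image of inertia, unique up to conjugation by $K$. Some Frobenius element therefore normalizes this complement, and
\[W_F/P\cong K\rtimes(\hat\Z^{(p)}\rtimes\Z),\]
where $\hat\Z^{(p)}$ is the prime-to-$p$ completion of $\Z$. Hence every discretization has the form
\[W=K\rtimes\Gamma,\qquad \Gamma=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle\cong\Z[1/p]\rtimes\Z.\]
A parameter is \emph{tame} if it factors through $\Gamma$. It is then the same as a pair $(\phi,u)$ with $\phi u\phi^{-1}=u^q$.

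Let $H$ be a split reductive group over $\Z_\ell$. For a finitely generated free group $L$ put $A_H(L)=\Ocal(\Hom(L,H))^H$, and for any group $\Delta$ put
\[\Exc(\Delta,H)=\colim_{L\to\Delta}A_H(L).\]
The index category has finite coproducts. It is therefore sifted, and the colimit is the same in algebras and in modules. If $L\to\Delta$ is surjective, every object of the index category maps to $L$, so $A_H(L)\to\Exc(\Delta,H)$ is surjective.

We use the following known results. For (i) see \cite{DHKM}, \cite{Zhu} or \cite[\S VIII.1]{FS}. For (ii) and (iii) see \cite[\S VIII.3]{FS}, in particular Theorem VIII.3.6, and the introduction to Chapter VIII there.

\begin{theo}\label{known}
Let $H$ be a split reductive group over $\Z_\ell$.
\begin{enumerate}
\item[(i)] The scheme $X_H=\Hom(W,H)$ is flat over $\Z_\ell$, with fibers of pure dimension $\dim H$.
\item[(ii)] The map $\Exc(W,H)\to\Zcal_H$ is an isomorphism after inverting $\ell$.
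\item[(iii)] If $\pi_1(H)$ has no $\ell$-torsion, this map is an isomorphism, and $H^i(H,\Ocal(X_H))=0$ for $i>0$.
\end{enumerate}
\end{theo}

\subsection{Passing to a cover}
Let $T\subset\check G$ be a split maximal torus, so that $\pi_1(\check G)$ is the quotient of $X_*(T)$ by the coroot lattice. Choose a decomposition $\pi_1(\check G)=\Pi\oplus\Pi'$. The pre-image of $\Pi'$ in $X_*(T)$ is the cocharacter lattice of a maximal torus $\tilde T$ in a central extension
\[1\longrightarrow Z\longrightarrow\tilde G\longrightarrow\check G\longrightarrow 1\]
with $\pi_1(\tilde G)=\Pi'$. Thus Theorem \ref{known} (iii) applies to $\tilde G$. The group $Z$ is diagonalizable, and
\[X^*(Z)=X^*(\tilde T)/X^*(T)=\Hom(\Pi,\Q/\Z).\]
Here $\lambda\in X^*(\tilde T)\subset X^*(T)_\Q$ corresponds to $\mu\mapsto\langle\lambda,\mu\rangle\bmod\Z$. Fix a power $m>1$ of $\ell$ that kills $\Pi$. For a group $\Delta$ we write $\bar\Delta=\Delta^{\rm ab}/m$.

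\begin{prop}\label{isogeny}
Let $\Delta$ be a finitely generated group with $H_2(\Delta,\Z/m)=0$, and let the diagonalizable group $D=\Hom(\Delta,Z)$ act by twisting.
\begin{enumerate}
\item[(i)] The map $\Hom(\Delta,\tilde G)\to\Hom(\Delta,\check G)$ is a $D$-torsor.
\item[(ii)] The natural map $\Exc(\Delta,\check G)\to\Exc(\Delta,\tilde G)^D$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
By the universal coefficient theorem, $H_2(\Delta,\Z)/m=0$ and $\Delta^{\rm ab}$ has no $\ell$-torsion. Hence $\bar\Delta$ is a free $\Z/m$-module, and $H^2(\Delta,M)=0$ for every $\Z/m$-module $M$ with trivial action.

\noindent (i) Let $\rho:\Delta\to\check G(R)$ be a homomorphism. After a finite faithfully flat extension of $R$, the images of finitely many generators lift to $\tilde G(R)$. Pulling back $\tilde G(R)$ along $\rho$ then gives a central extension of $\Delta$ by $Z(R)$. It splits, so $\rho$ lifts. Two lifts differ by a unique element of $D(R)$.

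\noindent (ii) For a free group $L$, the action of $\Hom(L,Z)$ grades $A_{\tilde G}(L)$ by $\bar L\otimes X^*(Z)$, and $A_{\check G}(L)$ is the part of degree zero. Given $\pi:L\to\Delta$, the ring $A_{\tilde G}(L)^D$ is the sum of the parts whose degree is killed by $\bar\pi\otimes1$. Taking $D$-invariants commutes with colimits of modules, so
\[\Exc(\Delta,\tilde G)^D=\colim_{L\to\Delta}A_{\tilde G}(L)^D.\]
We construct an inverse to the natural map.

Let $\pi':L'\to\Delta$ be a surjection with kernel $N$. By our assumption, the five-term exact sequence in homology \cite[VII.6]{Brown} reads
\begin{equation}\label{fiveterm}
0\longrightarrow N/[L',N]N^m\longrightarrow\bar L'\longrightarrow\bar\Delta\longrightarrow0.
\end{equation}
Call a homomorphism $v:L\to L'$ over $\Delta$ \emph{good} if $\bar v=s\circ\bar\pi$ for some section $s:\bar\Delta\to\bar L'$. Good maps exist. Indeed, choose a section $s$, lift $\pi(x)$ to $L'$ for each basis element $x$ of $L$, and use \eqref{fiveterm} to correct the lift by an element of $N$ so that its class is $s\bar\pi(x)$. A good map sends $A_{\tilde G}(L)^D$ into $A_{\check G}(L')$, and hence defines
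\[j_v:A_{\tilde G}(L)^D\longrightarrow\Exc(\Delta,\check G).\]

We claim that $j_v$ is independent of $v$. Let $v_1,v_2$ be good, with sections $s_1,s_2$. Passing to the free product of their targets, we may assume that they have the same target $L'$. Choose a basis $\gamma_1,\dots,\gamma_b$ of $\bar\Delta$ and elements $r_i\in N$ with classes $(s_2-s_1)(\gamma_i)$. For a basis element $x$ of $L$, write $\bar\pi(x)=\sum n_i\gamma_i$ with $n_i\in\Z$, and define $\nu_x\in N$ by
\begin{equation}\label{words}
v_2(x)=v_1(x)\,r_1^{n_1}\cdots r_b^{n_b}\,\nu_x.
\end{equation}
The class of $\nu_x$ in $\bar L'$ is zero. By \eqref{fiveterm}, $\nu_x$ is a product of elements $[g,r]^{\pm1}$ and $r^m$ with $g\in L'$ and $r\in N$. Fix such an expression for each $x$.

Let $L''$ be obtained from $L'$ by freely adjoining generators $y_1,\dots,y_b$, and a generator $y_r$ for each of the finitely many $r$ used in these expressions. Map the new generators to $1\in\Delta$. Define $v:L\to L''$ by replacing $r_i$ with $y_i$, and each $r$ with $y_r$, on the right hand side of \eqref{words}. The word replacing $\nu_x$ has class zero in $\bar L''$. So $v$ is good, with section $\gamma_i\mapsto s_1(\gamma_i)+\bar y_i$.

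There are two retractions $L''\to L'$ over $\Delta$. One kills the new generators and carries $v$ to $v_1$. The other sends $y_i$ to $r_i$ and $y_r$ to $r$, and carries $v$ to $v_2$. Hence $j_{v_1}=j_v=j_{v_2}$, as claimed.

Precomposing a good map with any map over $\Delta$ gives a good map. The $j_v$ therefore define a map on the colimit. By construction it is inverse to the natural map.
\end{proof}

\begin{cor}\label{sufficient}
In Theorem \ref{main}, condition {\rm (c)} implies {\rm (a)}.
\end{cor}

\begin{proof}
The case $\Pi=0$ is Theorem \ref{known} (iii). Assume $\ell\nmid q-1$. As $K$ is a finite $p$-group, $H_2(W,\Z/m)=H_2(\Gamma,\Z/m)$. This group is a quotient of the second homology of the presentation complex of $\Gamma$, which is the kernel of
\[(0,1-q):\Z/m\longrightarrow(\Z/m)^2.\]
It therefore vanishes, and Proposition \ref{isogeny} applies to $W$. We obtain
\[\Exc(W,\check G)=\Exc(W,\tilde G)^D=(\Zcal_{\tilde G})^D=\Zcal_{\check G}.\qedhere\]
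\end{proof}

\subsection{The obstruction to lifting}
Let $L_2$ be the free group on $s$ and $t$, mapped to $\Gamma$ by $s\mapsto\sigma$ and $t\mapsto\tau$. Put
\[W'=K\rtimes L_2,\qquad r=sts^{-1}t^{-q}.\]
The element $r$ centralizes $K$ and normally generates the kernel of $W'\to W$. We have $H_2(W',\Z/m)=0$ for every $\ell\neq p$, and $\Hom(W',Z)=Z^2$. By Proposition \ref{isogeny} (i), the scheme
\[Y=\{\rho\in\Hom(W',\tilde G)\mid\rho(r)\in Z\}\]
is a $Z^2$-torsor over $X_{\check G}$. In particular it is flat over $\Z_\ell$. It comes with a conjugation invariant morphism
\[\partial:Y\longrightarrow Z,\qquad\rho\longmapsto\rho(r),\]
whose fiber over $1$ is $X_{\tilde G}$.

Twisting by $(z_1,z_2)\in Z^2$ multiplies $\partial$ by $z_2^{1-q}$. So for $\chi\in X^*(Z)$ the function $\chi\circ\partial$ has weight $(0,(1-q)\chi)$. If $(q-1)\chi=0$, it descends to a unit
\[\zeta_\chi\in\Zcal_{\check G}.\]
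Let $\lambda\in X^*(\tilde T)$ represent such a $\chi$. Then $(1-q)\lambda\in X^*(T)$. Lifting to $\tilde T$ locally for the flat topology, we find
\begin{equation}\label{ontorus}
\zeta_\chi(\phi,u)=\big((1-q)\lambda\big)(u)
\end{equation}
for every tame parameter $(\phi,u)$ with values in $T$.

\begin{rem}
These functions are a version in families of the obstruction class underlying Langlands' construction of central characters \cite[\S10]{Borel}. For $G=\SL_2$ the non-trivial one plays the role of the central element $-1$. We will not use this interpretation.
\end{rem}

\section{Invariant functions at an arbitrary prime}

\subsection{Generators and vanishing}

\begin{lem}\label{flat}
The morphism $\partial:Y_{\Fl}\to Z_{\Fl}$ is flat.
\end{lem}

\begin{proof}
We work over $\overline{\mathbb F}_\ell$. Since $|K|$ is invertible, $K$ has no higher cohomology on ${\rm Lie}\,\tilde G$. Hence the orbits of $\tilde G$ on the scheme $\Hom(K,\tilde G)$ are open subschemes, and the stabilizers are smooth. Fix $\psi:K\to\tilde G$ with centralizer $C$. Let $M$ be the fiber of $\Hom(W',\tilde G)$ over $\psi$. It is empty or a product of two cosets of $C$, and evaluation at $r$ defines a morphism of smooth schemes $c:M\to C$.

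The parts of $X_{\tilde G}$ and $Y$ lying over the orbit of $\psi$ are
\[\tilde G\times^Cc^{-1}(1)\qquad\text{and}\qquad\tilde G\times^Cc^{-1}(Z).\]
By Theorem \ref{known} (i), every component of $c^{-1}(1)$ has dimension $\dim C=\dim M-\dim C$. So $c$ is flat at all points of $c^{-1}(1)$, by \cite[Theorem 23.1]{Mat}. In characteristic $\ell$ the scheme $Z$ is supported at $1$. Hence $c^{-1}(Z)\to Z$ is flat, and the lemma follows.
\end{proof}

\begin{prop}\label{onY}
We have $H^i(\tilde G,\Ocal(Y))=0$ for $i>0$. The ring $\Ocal(Y)^{\tilde G}$ is generated by the image of $\Exc(W',\tilde G)$ and the functions $\chi\circ\partial$ for $\chi\in X^*(Z)$.
\end{prop}

\begin{proof}
Let $E$ be the $\Z_\ell$-subalgebra generated by these elements. Put $B=\Ocal(Y)/\ell$ and $B_0=\Ocal(X_{\tilde G})/\ell$. By Theorem \ref{known} (i) and (iii), the module $B_0$ has no higher cohomology, and the composite
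\[\Exc(W',\tilde G)\longrightarrow\Exc(W,\tilde G)\longrightarrow B_0^{\tilde G}\]
is surjective.

The ring $\Ocal(Z_{\Fl})$ is local Artinian. Choose a chain of ideals $\Ocal(Z_{\Fl})=\mathfrak n_0\supset\mathfrak n_1\supset\dots\supset0$ such that $\mathfrak n_j/\mathfrak n_{j+1}$ is a line, spanned by $z_j$. By Lemma \ref{flat}, multiplication by $z_j$ gives an equivariant isomorphism
\[B_0\cong\mathfrak n_jB/\mathfrak n_{j+1}B.\]
It follows that $B$ has no higher cohomology. Moreover, every invariant element of $\mathfrak n_jB$ is congruent modulo $\mathfrak n_{j+1}B$ to $z_jf$, with $f$ coming from $\Exc(W',\tilde G)$. By descending induction on $j$, the map $E\to B^{\tilde G}$ is surjective.

Now consider the cohomology sequence of
\[0\longrightarrow\Ocal(Y)\xrightarrow{\ \ell\ }\Ocal(Y)\longrightarrow B\longrightarrow0.\]
It shows that $\ell$ acts injectively on $H^i(\tilde G,\Ocal(Y))$ for all $i>0$. These groups vanish after inverting $\ell$, so they are zero. It also shows that the $E$-module $Q=\Ocal(Y)^{\tilde G}/E$ satisfies $Q=\ell Q$.

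A finite set of generators of $W'$ embeds $Y$ as a closed subscheme of some $\tilde G^n$. By \cite{FvdK}, the algebra $\Ocal(Y)^{\tilde G}$ is finitely generated, and each of its elements has a power in the image of $\Ocal(\tilde G^n)^{\tilde G}$. So $Q$ is a finitely generated $E$-module. As invariants are exact in characteristic zero, $Q[1/\ell]=0$. Thus a power of $\ell$ kills $Q$, and $Q=0$.
\end{proof}

Write $\Exc(W',\tilde G)_{(\chi_1,\chi_2)}$ for the weight spaces of $Z^2$. Taking the part of weight zero in the proposition gives generators of $\Zcal_{\check G}$ in all cases.

\begin{cor}\label{generators}
The $\Z_\ell$-module $\Zcal_{\check G}$ is spanned by the functions $(\chi\circ\partial)\cdot f$, where $\chi\in X^*(Z)$ and $f\in\Exc(W',\tilde G)_{(0,(q-1)\chi)}$.\qed
\end{cor}

\begin{proof}[Proof of Theorem \ref{second}]
(i) The module $\Ocal(X_{\check G})$ is the direct summand of weight zero in $\Ocal(Y)$. As $Z$ is diagonalizable, its cohomology groups for $\check G$ and for $\tilde G$ agree. So they vanish in positive degrees. Since the module is flat over $\Z_\ell$, compatibility with base change follows from the universal coefficient theorem \cite[I.4.18]{Jan}.

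\noindent (ii) If $(q-1)\Pi=0$, the elements $f$ in Corollary \ref{generators} have weight zero. By Proposition \ref{isogeny} (ii) they lie in $\Exc(W',\check G)$, and the map from this ring to $\Zcal_{\check G}$ factors through $\Exc(W,\check G)$.
\end{proof}

\subsection{Functions that are not excursion operators}
The next proposition, together with Corollary \ref{sufficient}, proves Theorem \ref{main}. Its second case uses the classical fact that the Lie algebra of a simply connected group can be a non-split central extension, compare \cite{vdK}.

\begin{prop}\label{missing}
Assume that $\Pi\neq0$ and $\ell\mid q-1$. Then there is $\chi\in X^*(Z)$ with $(q-1)\chi=0$ such that $\zeta_\chi$ is not in the image of $\exc$.
\end{prop}

\begin{proof}
Let $\ell^a$ be the exact power of $\ell$ dividing $q-1$. In each of the two cases below we choose $\chi$ and a representative $\lambda\in X^*(\tilde T)$, and suppose that $\zeta_\chi$ is in the image of $\exc$. As $L_2\to\Gamma$ is surjective, there is then $f\in\Ocal(\check G\times\check G)^{\check G}$ with
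\begin{equation}\label{suppose}
f(\phi,u)=\zeta_\chi(\phi,u)
\end{equation}
for all tame parameters $(\phi,u)$ over all $\Z_\ell$-algebras.

\medskip
\noindent\emph{Case 1: the exponent of $\Pi$ is at least $\ell^a$.} Choose $\chi$ of order $\ell^a$. Choose $\mu\in X_*(T)$ whose class lies in $\Pi$ and such that $\chi(\mu)$ has order $\ell^a$. Then $n=\langle(1-q)\lambda,\mu\rangle$ is an integer prime to $\ell$.

Over $\Fl[\epsilon]/(\epsilon^2)$ put $u=\mu(1+\epsilon)$. Then $u^\ell=1$, so $(1,u)$ is a tame parameter, and \eqref{ontorus} gives
\[\zeta_\chi(1,u)=1+n\epsilon.\]
On the other hand, the differential at $1$ of the class function $f(1,-)$ is an invariant linear form on ${\rm Lie}\,\check G_{\Q_\ell}$. It vanishes on the derived subalgebra, which contains $d\mu(1)$ because a multiple of $\mu$ lies in the coroot lattice. So the Laurent polynomial $f(1,\mu(x))\in\Z_\ell[x^{\pm1}]$ has derivative zero at $x=1$. The coefficient of $\epsilon$ in $f(1,u)$ therefore vanishes, contradicting \eqref{suppose}.

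\medskip
\noindent\emph{Case 2: $\ell^a\Pi=0$.} Now every $\chi$ is killed by $q-1$. Choose $\mu\in X_*(T)$ whose class has order $\ell$, and choose $\chi$ with $\chi(\mu)\neq0$. Then
\[\ell\mu=\sum_\alpha c_\alpha\alpha^\vee\in X_*(\tilde T),\]
where $\alpha$ runs over the simple roots and $c_\alpha\in\Z$. The integer $n=\langle\lambda,\ell\mu\rangle$ is prime to $\ell$.

Let $\mathfrak t\subset\mathfrak g$ be the Lie algebras of $T$ and $\check G$ over $\Fl$, and put $R=\Fl[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. We write $1+\epsilon_ix$ for the $R$-point defined by a tangent vector $x$. For $x,y\in\mathfrak g$ let
\[\beta(x,y)=\text{the coefficient of }\epsilon_1\epsilon_2\text{ in }f(1+\epsilon_1x,1+\epsilon_2y).\]
This is a $\check G$-invariant bilinear form on $\mathfrak g$. If $x,y\in\mathfrak t$, the pair $(1+\epsilon_1x,1+\epsilon_2y)$ is a tame parameter. By \eqref{ontorus}, the value of $\zeta_\chi$ there does not involve $\epsilon_1$. Hence
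\begin{equation}\label{tt}
\beta(\mathfrak t,\mathfrak t)=0.
\end{equation}

Choose root vectors in ${\rm Lie}\,\tilde G$ with $[e_\alpha,e_{-\alpha}]=d\alpha^\vee(1)$, and use the same letters for their images in $\mathfrak g$. Put
\[e=\sum_\alpha e_\alpha,\qquad e'=\sum_\alpha c_\alpha e_{-\alpha},\]
and consider $\phi=1+\epsilon_1e$ and $u=1+\epsilon_2e'$ in $\tilde G(R)$. We have $u^q=u$ and
\[\phi u\phi^{-1}u^{-q}=1+\epsilon_1\epsilon_2[e,e']=(\ell\mu)(1+\epsilon_1\epsilon_2).\]
This element maps to $\mu(1+\epsilon_1\epsilon_2)^\ell=1$ in $\check G(R)$, so it lies in $Z(R)$. The image of $(\phi,u)$ is thus a tame parameter at which $\zeta_\chi$ has the value $1+n\epsilon_1\epsilon_2$. By \eqref{suppose} and the $T$-invariance of $\beta$,
\begin{equation}\label{nonzero}
\sum_\alpha c_\alpha\,\beta(e_\alpha,e_{-\alpha})=\beta(e,e')=n\neq0\quad\text{in }\Fl.
\end{equation}

We show that every summand vanishes. For $h\in\mathfrak t$, invariance under $e_\alpha$ and \eqref{tt} give
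\[d\alpha(h)\,\beta(e_\alpha,e_{-\alpha})=-\beta([e_\alpha,h],e_{-\alpha})=\beta(h,[e_\alpha,e_{-\alpha}])=0.\]
This deals with all $\alpha$ such that $d\alpha\neq0$. If $d\alpha=0$, then $\alpha\in\ell X^*(T)$. Looking at Cartan integers, we see that $\ell=2$ and that $\alpha$ is the long simple root of a component of type $C_k$ with $k\geq1$. The fundamental weight $\varpi_\alpha$ is then a sum of $k$ Weyl conjugates of $\alpha/2$, so it lies in $X^*(T)$. Hence $c_\alpha=\langle\varpi_\alpha,2\mu\rangle$ is even. This contradicts \eqref{nonzero}.
\end{proof}

\begin{expl}
Let $\check G=\PGL_2$ and $\ell=2$, so that $\tilde G=\SL_2$. Let $\zeta=\zeta_\chi$ for the non-trivial character $\chi$. On $Y$ the matrix $\rho(r)$ is the scalar $\zeta$. The image $E_0$ of $\Exc(W',\SL_2)$ in $\Ocal(Y)$ is generated by the functions $\tr\rho(w)$, by \cite{Donkin}. We have
\[\zeta\cdot\tr\rho(w)=\tr\rho(rw)\in E_0,\]
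and $w=1$ gives $2\zeta\in E_0$. Proposition \ref{onY} now shows that $\Ocal(Y)^{\SL_2}=E_0+\Z_2\zeta$. Taking the part of weight zero, we see that the cokernel of $\exc$ is killed by $2$ and generated by $\zeta$ as a group. By Proposition \ref{missing} it has order exactly $2$, for every odd $q$ and every $P$.
\end{expl}

\section{Pseudocharacters}

A \emph{pseudocharacter} of a group $\Delta$ with values in a $\Z_\ell$-algebra $R$ is a homomorphism of $\Z_\ell$-algebras $\Theta:\Exc(\Delta,\check G)\to R$, compare \cite{Laf} and \cite{BHKT}. Equivalently, it assigns to each $f\in\Ocal(\check G^n)^{\check G}$ a function $\Theta_f:\Delta^n\to R$, such that $f\mapsto\Theta_f$ is an algebra homomorphism and $\Theta_{f\circ w}=\Theta_f\circ w$ for every tuple of words $w$.

\subsection{Independence of the discretization}
We call a map from a locally profinite space to $R$ \emph{continuous} if it is locally given by a continuous map to a finitely generated $\Z_\ell$-submodule of $R$. This is the notion of continuity used in \cite{FS}. Sums and products of continuous maps are continuous, and two continuous maps that agree on a dense subset are equal. A pseudocharacter of $W_F/P$ is continuous if all the $\Theta_f$ are.

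The following is Theorem \ref{third} (i). The proof is a variant of the argument for Grothendieck's monodromy theorem.

\begin{prop}
Every pseudocharacter $\Theta$ of $W$, with values in any $\Z_\ell$-algebra $R$, extends uniquely to a continuous pseudocharacter of $W_F/P$.
\end{prop}

\begin{proof}
It suffices to extend each function $\Theta_f$ continuously. Uniqueness and the defining identities then follow from the density of $W$. Put $\tau_e=\sigma^{-e}\tau\sigma^e$ for $e\geq0$. The sets $K\tau_e^{\Z}\sigma^{\Z}$ are dense in $W_F/P$ and increase to $W$. It is therefore enough to extend the restriction of $\Theta_f$ to $(K\tau_e^{\Z}\sigma^{\Z})^n$ for each $e$, as the extensions will agree.

The map $(\kappa,a,b)\mapsto\kappa\tau_e^a\sigma^b$ is a homeomorphism from $K\times\hat\Z^{(p)}\times\Z$ to $W_F/P$. So we fix $\kappa_i\in K$ and $b_i\in\Z$, and must extend
\[\varphi:\Z^n\longrightarrow R,\qquad\varphi(a)=\Theta_f(\kappa_1\tau_e^{a_1}\sigma^{b_1},\dots,\kappa_n\tau_e^{a_n}\sigma^{b_n}),\]
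continuously to $(\hat\Z^{(p)})^n$.

Choose a representation $V$ of $\check G$, free of rank $d$ over $\Z_\ell$, such that $f$ lies in the $n$-th tensor power of the module of matrix coefficients of $V$. Write $\det(x-h\mid V)=\sum_jc_j(h)x^j$ and put
\[c(x)=\sum_j\Theta_{c_j}(\tau_e)\,x^j\in R[x].\]
The Cayley--Hamilton theorem gives the identities
\[\sum_jc_j(h)\,f(g_1,\dots,g_ih^jg',\dots,g_n)=0\]
in $\Ocal(\check G^{n+2})^{\check G}$. Applying $\Theta$, we obtain $c(S_i)\varphi=0$, where $S_i$ is the shift in the $i$-th variable.

The elements $\tau_e$ and $\tau_e^q$ are conjugate in $W$, so they define the same polynomial $c$. At any geometric point of ${\rm Spec}\,R$, the roots of $c$ are therefore non-zero and permuted by $x\mapsto x^q$. They are thus $M$-th roots of unity for $M=q^{d!}-1$. Hence $x^M-1$ is nilpotent in $R[x]/(c)$, and there is $N$ with $(S_i^M-1)^N\varphi=0$ for all $i$. Newton's interpolation formula gives
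\[\varphi(a+My)=\sum_{0\leq j_1,\dots,j_n<N}\ \prod_i\binom{y_i}{j_i}\cdot\Big(\prod_i(S_i^M-1)^{j_i}\varphi\Big)(a)\]
for all $a,y\in\Z^n$. Binomial coefficients are continuous functions $\Z_\ell\to\Z_\ell$, and $M$ is prime to $p$. So this formula extends $\varphi$ continuously to each of the open cosets $a+M(\hat\Z^{(p)})^n$.
\end{proof}

\subsection{An example with torsion}

\begin{proof}[Proof of Theorem \ref{third} {\rm (ii)}]
Here $\tilde G=\SL_\ell\times\SL_\ell$, and $Z=\mu_\ell$ is embedded diagonally. Regard $r$ as a word in two letters. For $x=(x_1,x_2)$ and $y=(y_1,y_2)$ in $\tilde G$ put
\[g(x,y)=\tr r(x_1,y_1)-\tr r(x_2,y_2).\]
Since $\ell\mid q-1$, this function is invariant under $Z^2$ and hence lies in $A_{\check G}(L_2)$. It vanishes on $Y$, where $r(x,y)\in Z$. So its class $[g]\in\Exc(W,\check G)$, formed using $L_2\to\Gamma\subset W$, lies in the kernel of $\exc$. By Theorem \ref{known} (ii) it is killed by a power of $\ell$. We construct a pseudocharacter that does not kill it.

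Let $\mathfrak o=\Z_\ell[\mu_{\ell^2}]$, with uniformizer $\varpi$. There is a homomorphism $\rho_1:L_2\to\SL_\ell(\mathfrak o)$ whose image is a finite $\ell$-group and such that $\rho_1(r)$ is a scalar $\xi$ of order $\ell$. For odd $\ell$, send $s$ to a cyclic permutation matrix and $t$ to the diagonal matrix of successive powers of a primitive $\ell$-th root of unity. For $\ell=2$ send $t$ to ${\rm diag}(i,-i)$, and send $s$ to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $q\equiv1\bmod4$ and to $1$ if $q\equiv3\bmod4$. Put
\[\rho=(\rho_1,1):L_2\longrightarrow\tilde G(\mathfrak o),\qquad\mathfrak a=\ell(\xi-1)\varpi\,\mathfrak o.\]

We claim that for $f\in\Ocal(\check G^n)^{\check G}$ and $w_1,\dots,w_n\in L_2$, the class of $f(\rho(w_1),\dots,\rho(w_n))$ modulo $\mathfrak a$ depends only on the images of the $w_i$ in $\Gamma$. Changing one $w_i$ without changing its image multiplies $\rho_1(w_i)$ by a power of $\xi$. As a function on $\tilde G^n$, the element $f$ is a sum of tensors $f_1\otimes f_2$, where $f_1,f_2\in\Ocal(\SL_\ell^n)^{\SL_\ell}$ have opposite weights for the action of $\mu_\ell$ on the $i$-th entry. A term of weight zero does not change. Any other term changes by a multiple of
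\begin{equation}\label{change}
(\xi-1)\,f_1(\rho_1(w_1),\dots,\rho_1(w_n))\,f_2(1,\dots,1).
\end{equation}

If we set all entries but the $i$-th equal to $1$, then $f_1$ and $f_2$ become class functions on $\SL_\ell$ of non-zero weight. Such a function is a polynomial without constant term in the $\tr\bigwedge^j$ for $0<j<\ell$, whose values $\binom\ell j$ at $1$ are divisible by $\ell$. So $f_1(1,\dots,1)$ and $f_2(1,\dots,1)$ lie in $\ell\Z_\ell$. The reduction of $\rho_1$ modulo $\varpi$ is conjugate to a homomorphism into the upper unitriangular group, so its orbit closure contains the trivial homomorphism. Hence
\[f_1(\rho_1(w_1),\dots,\rho_1(w_n))\equiv f_1(1,\dots,1)\equiv0\pmod\varpi.\]
Thus \eqref{change} lies in $\mathfrak a$, which proves the claim.

We have obtained a pseudocharacter of $\Gamma$, and by inflation one of $W$, with values in $\mathfrak o/\mathfrak a$. Its value on $[g]$ is
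\[\tr\rho_1(r)-\ell=\ell(\xi-1),\]
which does not lie in $\mathfrak a$. Hence $[g]\neq0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHKT}
G.~B\"ockle, M.~Harris, C.~Khare, J.~Thorne, \emph{$\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math.~{\bf 223} (2019), pp.~1--111.
\bibitem{Borel}
A.~Borel, \emph{Automorphic $L$-functions}, Proc.~Symp.~Pure Math.~{\bf 33}, part 2 (1979), pp.~27--61.
\bibitem{Brown}
K.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics {\bf 87}, Springer (1982).
\bibitem{DHKM}
J.-F.~Dat, D.~Helm, R.~Kurinczuk, G.~Moss, \emph{Moduli of Langlands parameters}, arXiv:2009.06708.
\bibitem{Donkin}
S.~Donkin, \emph{Invariants of several matrices}, Invent.~Math.~{\bf 110} (1992), pp.~389--401.
\bibitem{FS}
L.~Fargues, P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459 (final version).
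\bibitem{FvdK}
V.~Franjou, W.~van der Kallen, \emph{Power reductivity over an arbitrary base}, Documenta Math., Extra Volume Suslin (2010), pp.~171--195.
\bibitem{Jan}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer.~Math.~Soc.~(2003).
\bibitem{vdK}
W.~van der Kallen, \emph{Infinitesimally central extensions of Chevalley groups}, Lecture Notes in Math.~{\bf 356}, Springer (1973).
\bibitem{Laf}
V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J.~Amer.~Math.~Soc.~{\bf 31} (2018), pp.~719--891.
\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press (1989).
\bibitem{Zhu}
X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.
\end{thebibliography}

\end{document}
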